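\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\h}{h_{\operatorname{slow}}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]
  {\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
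\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp thresholds for relative slow entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lott showed that relative slow entropy detects isometric extensions, and that sublogarithmic growth of Hamming covering numbers forces rigidity.
We determine which rate functions can be used in these results.
An extension, ergodic or not, is compact as soon as its slow entropy is finite along all F\o lner sequences for a single subexponential rate.
An ergodic $\Z^d$-system is rigid as soon as its covering numbers grow at most logarithmically, while for every superlogarithmic rate there is a mixing system with zero slow entropy.
We also prove that Lott's notion of a rigid extension is an isomorphism invariant, that the converse of his rigidity criterion fails at every subexponential rate, and that the converse becomes true when the F\o lner sets may depend on the base point.
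\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Slow entropy, introduced by Katok and Thouvenot \cite{KT} and by Ferenczi \cite{Fer}, compares a prescribed rate function with the number of small Hamming balls needed to cover most of a measure-preserving system.
Ferenczi proved that an ergodic transformation has discrete spectrum exactly when these covering numbers are bounded.
This has been extended to non-ergodic systems \cite{HLTXY}, to amenable groups \cite{YZZ}, and recently to individual partitions \cite{LYZ}.
Unbounded but arbitrarily slow growth is also possible, at least along subsequences; see \cite{BKW,CV}.

Lott \cite{Lott} defined the slow entropy of a system relative to a factor and gave two applications.
First, an ergodic extension is isometric if and only if its slow entropy vanishes for \emph{all} rate functions.
Second, zero slow entropy at the rate $\log n$ along some F\o lner sequence implies that a skew product is a rigid extension.
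He proved the converse of the second result over a trivial base.
He left open the converse in general, as well as the isomorphism invariance of his definition of a rigid extension.

Here we settle these two questions and find the optimal rates in both applications.
In particular, we find how slowly the covering numbers of a mixing system can grow.
The corresponding problem for the word complexity of subshifts was solved by Creutz \cite{Creutz}, and there the threshold is linear.
For Hamming covering numbers it turns out to be logarithmic.

\subsection{Definitions and notation}

Throughout, $G$ is a countably infinite amenable group with identity $e$, F\o lner sequences are left F\o lner sequences, and partitions are finite and measurable.
Let $\pi : \X = (X,\mu,T) \to \Y = (Y,\nu,S)$ be a factor map between measure-preserving $G$-actions on standard probability spaces, with disintegration $\mu = \int \mu_y \,d\nu(y)$.
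Ergodicity is assumed only where it is stated.

For a function $f$ and a finite set $F \subseteq G$, put $f_F = |F|^{-1} \sum_{s \in F} f \circ T^s$.
We write $P(x)$ for the label of the cell of $P$ containing $x$, and $P^F$ for the partition according to the values of $(P(T^s x))_{s \in F}$.
Two kinds of distance will be used, one between points and one between times:
\[
d_{P,F}(x,x') = \frac{\#\{ s \in F : P(T^s x) \neq P(T^s x') \}}{|F|},
\qquad
\Delta^P_y(s,t) = \mu_y \{ x : P(T^s x) \neq P(T^t x) \}.
\]
The second satisfies
\begin{equation} \label{eq:equivariance}
\Delta^P_y(s,t) = \Delta^P_{S^s y}(e, ts^{-1}).
\end{equation}
When $\Y$ is trivial we omit $y$ and $\pi$ from the notation.

\begin{definition}[\cite{Lott}]
For a probability measure $\lambda$ on $X$, let $\cov(\lambda,P,F,\eps)$ be the least number of sets of $d_{P,F}$-diameter at most $\eps$ whose union has $\lambda$-measure at least $1-\eps$.
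The \textbf{relative covering number} $\cov(\mu,P,F,\eps \,|\, \pi)$ is the least $M$ for which
\[
\nu\{ y : \cov(\mu_y,P,F,\eps) \leq M \} \geq 1-\eps.
\]
A \textbf{rate function} is a positive nondecreasing function $U$ on $\N$ that tends to infinity.
The \textbf{relative slow entropy} along a F\o lner sequence $(F_n)$ is
\[
\h^{U,(F_n)}(\X,P \,|\, \pi) = \sup_{\eps>0} \limsup_{n\to\infty} \frac{\cov(\mu,P,F_n,\eps \,|\, \pi)}{U(|F_n|)},
\qquad
\h^{U,(F_n)}(\X \,|\, \pi) = \sup_P \h^{U,(F_n)}(\X,P \,|\, \pi).
\]
We reserve the letter $L$ for the rate $L(n) = \log n$.
\end{definition}

\subsection{Outline of results}

Section \ref{sec:basic} contains two elementary estimates for covering numbers.
In Section \ref{sec:isometric} we strengthen Lott's characterization of isometric extensions \cite[Theorem 3.4]{Lott}.
For ergodic $\X$, compact extensions and isometric extensions are the same.

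\begin{reptheorem}{thm:compact}
Fix a rate function $U$ with $\liminf n^{-1} \log U(n) = 0$.
For any extension $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is compact.
\item For all $P$ and $\eps$, $\cov(\mu,P,F,\eps \,|\, \pi)$ is bounded over all finite $F \subseteq G$.
\item Along some F\o lner sequence, $\liminf_n \cov(\mu,P,F_n,\eps \,|\, \pi) < \infty$ for all $P$ and $\eps$.
\item $\h^{U,(F_n)}(\X \,|\, \pi) < \infty$ for every F\o lner sequence $(F_n)$.
\end{enumerate}
\end{reptheorem}

Thus ergodicity is unnecessary, and ``all rate functions'' can be replaced by any one subexponential rate.
The condition on $U$ cannot be weakened (Remark \ref{rem:exponential}).
Nearly exponential growth was known for generic systems along a given F\o lner sequence \cite{Adams,Veprev}.
By (4), it occurs for \emph{every} non-compact extension along a suitable one.

Section \ref{sec:rigid} concerns rigid extensions.
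We give an intrinsic definition and show that it agrees with Lott's for skew products (Proposition \ref{prop:invariance}), so that his notion is an isomorphism invariant.
Rigidity times depend on the base point, and it is natural to allow the F\o lner sets to do the same.
With such \emph{random} F\o lner sequences (Definition \ref{def:random}), which include the ordinary ones, Lott's sufficient condition \cite[Theorem 4.10]{Lott} becomes a characterization.

\begin{reptheorem}{thm:rigid}
For any extension $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is rigid.
\item For every rate function $U$, some random F\o lner sequence has $\h^{U,(F_n)}(\X \,|\, \pi) = 0$.
\item Some random F\o lner sequence has $\h^{L,(F_n)}(\X \,|\, \pi) = 0$.
\end{enumerate}
\end{reptheorem}

With ordinary F\o lner sequences the converse of Lott's theorem is false.

\begin{reptheorem}{thm:counter}
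Let $G = \Z$ and $\log U(n) = o(n)$.
There is a rigid extension $\pi$, with $\X$ mixing, such that $\h^{U,(F_n)}(\X \,|\, \pi) = \infty$ for every ordinary F\o lner sequence.
\end{reptheorem}

In Section \ref{sec:threshold} we take $G = \Z^d$ and ask whether $\log n$ is the right rate.
For ergodic systems, Lott's hypothesis $o(\log n)$ can be relaxed to $O(\log n)$, with constants depending on $P$ and $\eps$.

\begin{reptheorem}{thm:lower}
Let $\X$ be an ergodic $\Z^d$-system and suppose that $\liminf_{g \to \infty} \Delta^P(0,g) > 0$.
Then there is $\eps > 0$ such that $\cov(\mu,P,F_n,\eps)/\log |F_n| \to \infty$ along every F\o lner sequence.
\end{reptheorem}

Our main construction shows that nothing more can be said, even for mixing systems.

\begin{reptheorem}{thm:mixing}
Let $U(n)/\log n \to \infty$ and $F_n = \{0,\dots,n-1\}^d$.
There is a nontrivial mixing $\Z^d$-system with $\h^{U,(F_n)}(\X) = 0$.
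\end{reptheorem}

Consequently, vanishing of slow entropy at rate $U$ along some F\o lner sequence characterizes rigidity of ergodic systems \emph{if and only if} $U(n) = O(\log n)$ (Corollary \ref{cor:threshold}).
Over a nontrivial base, on the other hand, $o(\log n)$ cannot be relaxed to $O(\log n)$ (Proposition \ref{prop:relative}).
We do not determine the threshold for groups other than $\Z^d$.

\section{Basic properties} \label{sec:basic}

We quote two facts from Lott's paper.

\begin{theorem}[{\cite[Theorems 2.8 and 2.14]{Lott}}] \label{thm:quoted}
Let $(F_n)$ be a F\o lner sequence.
\begin{enumerate}
\item If $(P_k)$ is a refining sequence of partitions that together with $\Y$ generates $\X$, then $\h^{U,(F_n)}(\X \,|\, \pi) = \sup_k \h^{U,(F_n)}(\X,P_k \,|\, \pi)$.
\item If $\X$ is ergodic, then $\sup_{\eps} \limsup_n |F_n|^{-1} \log \cov(\mu,P,F_n,\eps \,|\, \pi)$ is the relative Kolmogorov--Sinai entropy of $P$.
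\end{enumerate}
\end{theorem}

If $F = F(y)$ depends measurably on $y$, we define $\cov(\mu,P,F,\eps \,|\, \pi)$ as before, using $F(y)$ in the fiber over $y$.
The next lemma allows this.

\begin{lemma} \label{lem:upper}
Let $Q$ be a partition of $X$, and let $\theta \geq 0$ satisfy $\int \theta \,d\mu \leq \eps^3/2$.
Suppose that
\[
d_{P,F(y)}(x,x') \leq \theta(x) + \theta(x')
\]
whenever $x,x'$ lie in a fixed conull set, in the same fiber $\pi^{-1}y$, and in the same cell of $Q$.
Then $\cov(\mu,P,F,\eps \,|\, \pi) \leq |Q|$.
\end{lemma}

\begin{proof}
We have $\mu\{\theta > \eps/2\} \leq \eps^2$, so $\mu_y\{\theta > \eps/2\} \leq \eps$ outside a set of $y$ of measure at most $\eps$.
For such $y$, intersect the cells of $Q$ with $\pi^{-1}y$, the conull set and $\{\theta \leq \eps/2\}$.
\end{proof}

Let $\wt\mu = \int \mu_y \times \mu_y \,d\nu(y)$.
We also write $T$ for the diagonal action on $(X \times X, \wt\mu)$.

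\begin{lemma} \label{lem:lower}
If $F \subseteq G$ is finite and $\mu(A) > 2\eps$, then
\[
\cov(\mu,P,F,\eps \,|\, \pi) \cdot \wt\mu \{ (x,x') : x \in A,\ d_{P,F}(x,x') \leq \eps \} \geq (\mu(A) - 2\eps)^2.
\]
\end{lemma}

\begin{proof}
Let $M$ be the covering number.
For $y$ in a set $Y_0$ of measure at least $1-\eps$, there are disjoint sets $E_1,\dots,E_M$ of diameter at most $\eps$ that cover all but $\eps$ of $\mu_y$.
The $\mu_y \times \mu_y$-measure of the displayed set is at least $\sum_i \mu_y(A \cap E_i)^2 \geq (\mu_y(A)-\eps)_+^2/M$.
Integrate over $Y_0$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Isometric extensions} \label{sec:isometric}

For a bounded $T$-invariant function $H$ on $(X \times X,\wt\mu)$ and a bounded function $f$ on $X$, put
\[
H * f(x) = \int H(x,z) f(z) \,d\mu_{\pi x}(z).
\]
Let $\cZ$ be the $\sigma$-algebra generated by all such functions.
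It contains the $\sigma$-algebra of $\Y$, and it is invariant because $(H*f) \circ T^g = H * (f \circ T^g)$.
The extension is \textbf{compact} if $\cZ$ is the whole $\sigma$-algebra of $X$ modulo null sets.
This is one of the standard definitions.
For ergodic $\X$, the factor $\cZ$ is the maximal isometric extension of $\Y$ in $\X$; see \cite{Fur,Zim} and \cite[Chapter 9]{Gla}.

\begin{theorem} \label{thm:compact}
Fix a rate function $U$ with $\liminf n^{-1} \log U(n) = 0$.
For any extension $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is compact.
\item For all $P$ and $\eps$, $\cov(\mu,P,F,\eps \,|\, \pi)$ is bounded over all finite $F \subseteq G$.
\item Along some F\o lner sequence, $\liminf_n \cov(\mu,P,F_n,\eps \,|\, \pi) < \infty$ for all $P$ and $\eps$.
\item $\h^{U,(F_n)}(\X \,|\, \pi) < \infty$ for every F\o lner sequence $(F_n)$.
\end{enumerate}
\end{theorem}

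Clearly (2) implies (3) and (4).
The other implications follow from the next two propositions, which give a dichotomy for each individual partition.

\subsection{Compact implies bounded}

\begin{proposition} \label{prop:bounded}
If $P$ is $\cZ$-measurable, then $\sup_F \cov(\mu,P,F,\eps \,|\, \pi) < \infty$ for every $\eps > 0$.
\end{proposition}

\begin{proof}
Put $\eta = \eps^3/4$.
Choose functions $u_j = H_j * f_j$ for $1 \leq j \leq k$, with $|f_j| \leq 1$, and Lipschitz functions $\Phi_i$ on $\R^k$, such that $\psi = \sum_i |1_{P_i} - \Phi_i(u_1,\dots,u_k)|$ has integral less than $\eta$.
For some constant $C$,
\[
1_{P(x) \neq P(x')} \leq \psi(x) + \psi(x') + C \sum_j |u_j(x) - u_j(x')|.
\]
Next choose a partition $Q$ and functions $H_j'(x,z)$ depending only on $Q(x)$ and $Q(z)$ such that
\[
\theta_0(x) = C \sum_j \int |H_j(x,z) - H_j'(x,z)| \,d\mu_{\pi x}(z)
\]
has integral less than $\eta$.
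Invariance of $H_j$ gives $u_j(T^g x) = \int H_j(x,z) f_j(T^g z) \,d\mu_{\pi x}(z)$ for almost every $x$ and all $g$.
If $x$ and $x'$ share a fiber and a cell of $Q$, it follows that
\[
C \sum_j |u_j(T^g x) - u_j(T^g x')| \leq \theta_0(x) + \theta_0(x') \qquad \text{for all } g \in G.
\]
Lemma \ref{lem:upper}, with $\theta = \theta_0 + \psi_F$, bounds the covering number by $|Q|$ for every $F$.
\end{proof}

\subsection{Non-compact implies fast growth}

Part (2) below follows Kushnirenko's idea \cite{Kush} of observing a system at very sparse times.
The exponential moment estimate is that of Azuma \cite{Azuma}.

\begin{proposition} \label{prop:fast}
If $P$ is not $\cZ$-measurable, then there is $\eps > 0$ with the following properties.
\begin{enumerate}
\item $\cov(\mu,P,F_n,\eps \,|\, \pi) \to \infty$ along every F\o lner sequence.
\item If $\liminf n^{-1} \log U(n) = 0$, then $\cov(\mu,P,F_n,\eps \,|\, \pi)/U(|F_n|) \to \infty$ along some F\o lner sequence.
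\end{enumerate}
\end{proposition}

\begin{proof}
Coarsening $P$ does not increase covering numbers, so we may assume that $P = \{P_0,P_1\}$.
Put
\[
u = 1_{P_1}, \qquad p = \E[u \,|\, \cZ], \qquad f = u-p, \qquad v = p(1-p), \qquad \eps = \tfrac13 \int v \,d\mu > 0.
\]

\textbf{Step 1: reduction to a deviation estimate.}
With $\xi = f \otimes (1-2u) + (1-2p) \otimes f$, we have
\[
1_{P(x) \neq P(x')} = \big[ p(x) + p(x') - 2p(x)p(x') \big] + \xi(x,x').
\]
The bracket lies in $[0,1]$, so $|\xi| \leq 1$.
It also equals $v(x) + v(x') + (p(x)-p(x'))^2$, so
\[
d_{P,F}(x,x') \geq v_F(x) + \xi_F(x,x').
\]
Since $v_F \leq 1/4$ and $\int v_F \,d\mu = 3\eps$, the set $A = \{v_F \geq 2\eps\}$ has measure at least $4\eps$.
Lemma \ref{lem:lower} now gives, for every finite $F$,
\begin{equation} \label{eq:deviation}
\cov(\mu,P,F,\eps \,|\, \pi) \cdot \wt\mu\{ \xi_F \leq -\eps \} \geq 4\eps^2.
\end{equation}

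\textbf{Step 2: arbitrary F\o lner sequences.}
For bounded $h$ and bounded invariant $H$ we have $\int H \cdot (f \otimes h) \,d\wt\mu = \int f \cdot (H*h) \,d\mu = 0$.
So $f \otimes h$, and by symmetry $h \otimes f$, is orthogonal to all invariant functions.
The mean ergodic theorem gives $\xi_{F_n} \to 0$ in $L^2(\wt\mu)$, and (1) follows from \eqref{eq:deviation}.

\textbf{Step 3: sparse times.}
Fix a finite set $K \subseteq G$.
For $k \in K$, the function $f_k = f \circ T^k$ also has zero conditional expectation on $\cZ$.
For bounded $\varphi$, the nonnegative quantity
\[
\big\| \E[ \varphi \cdot f_k \circ T^a \,|\, \Y ] \big\|_2^2 = \int (\varphi \otimes \varphi) \cdot (f_k \otimes f_k) \circ T^a \,d\wt\mu
\]
therefore has F\o lner averages in $a$ that tend to zero.
By a diagonal argument, there is a sequence $a \to \infty$ along which it tends to zero for all $k \in K$ and all bounded $\varphi$.
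Testing against product functions shows that $(f_k \otimes h) \circ T^a$ and $(h \otimes f_k) \circ T^a$ tend weakly to zero for every bounded $h$.
Hence $\xi_K \circ T^a \to 0$ weakly along this sequence.

Let $\lambda = \eps/2$.
Since $\cosh \lambda < e^{\lambda^2/2}$, we can choose $a_1,a_2,\dots$ successively so that the sets $Ka_i$ are disjoint and the functions $\xi_i = \xi_K \circ T^{a_i}$ satisfy
\[
\int \prod_{i=1}^m (\cosh \lambda - \xi_i \sinh \lambda) \,d\wt\mu \leq e^{m\lambda^2/2} \qquad \text{for all } m.
\]
By convexity the $i$th factor is at least $e^{-\lambda \xi_i}$.
Markov's inequality gives
\[
\wt\mu \{ \xi_1 + \dots + \xi_m \leq -\eps m/2 \} \leq e^{-\eps^2 m/8}.
\]

Given a large integer $N$, let $m = \lfloor N/|K| \rfloor$.
Form a set $F$ of size $N$ by adding fewer than $|K|$ elements to $Ka_1 \cup \dots \cup Ka_m$.
If $m \geq 2/\eps$, then $\xi_F \leq -\eps$ implies $\xi_1 + \dots + \xi_m \leq -\eps m/2$.
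Thus
\[
\cov(\mu,P,F,\eps \,|\, \pi) \geq 4\eps^2 e^{\eps^2 m/8},
\qquad
\frac{|gF \triangle F|}{|F|} \leq \frac{|gK \triangle K|}{|K|} + \frac2m .
\]
Finally, let $K$ be the $n$th term of a F\o lner sequence.
The hypothesis on $U$ lets us choose $N$ so that $m \geq \max(n,2/\eps)$ and $4\eps^2 e^{\eps^2 m/8} \geq nU(N)$.
The resulting sets $F_n$ prove (2).
\end{proof}

\begin{remark} \label{rem:exponential}
If $\liminf n^{-1} \log U(n) > 0$, then by Theorem \ref{thm:quoted}(2) every ergodic extension of zero relative entropy satisfies condition (4) of Theorem \ref{thm:compact}.
A nontrivial weakly mixing system of zero entropy, over the trivial factor, is then a counterexample to the equivalence.
\end{remark}

\section{Rigid extensions} \label{sec:rigid}

\subsection{Definitions and isomorphism invariance}

Let $G = \Z$, and consider a skew product $T(y,t) = (Sy,\alpha(y)t)$ on $Y \times [0,1]$, where $\alpha$ takes values in the automorphism group of Lebesgue measure.
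Write $T^n(y,t) = (S^n y,\alpha_n(y)t)$.
Lott calls the skew product rigid if, for almost every $y$, there is a sequence $n_k \to +\infty$ with $\alpha_{n_k}(y) \to \id$ weakly.
Let $D_k$ be the partition of $Y \times [0,1]$ by the dyadic intervals of length $2^{-k}$ in the second coordinate.
By \cite[Lemma 4.4]{Lott}, his condition is equivalent to the following:
\begin{equation} \label{eq:Lottrigid}
\text{for all $k$ and $\delta > 0$, almost every $y$ has infinitely many $n > 0$ with } \Delta^{D_k}_y(0,n) < \delta.
\end{equation}
The next definition uses no coordinates and makes sense for any $G$.

\begin{definition} \label{def:rigid}
An extension $\pi$ is \textbf{rigid} if, for every partition $P$ of $X$ and every $\delta > 0$, the set $\{g : \Delta^P_y(e,g) < \delta\}$ is infinite for almost every $y$.
\end{definition}

Over a trivial base this is ordinary rigidity.
Applying it to $P \vee \pi^{-1}\{B,B^c\}$, where $B \subseteq Y$, shows that in a rigid extension
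\begin{equation} \label{eq:return}
\text{almost every $y \in B$ has infinitely many $g$ with } S^g y \in B \text{ and } \Delta^P_y(e,g) < \delta.
\end{equation}
This is a form of recurrence of cocycles in the sense of Schmidt \cite{Schmidt}.
For the genericity of a related recurrence property, see \cite{KR}.

\begin{proposition} \label{prop:invariance}
A skew product is rigid in Lott's sense if and only if it satisfies Definition \ref{def:rigid}.
In particular, Lott's notion is invariant under isomorphism of extensions.
\end{proposition}

\begin{proof}
Assume Definition \ref{def:rigid}, and let $B = \{y : \Delta^{D_k}_y(0,n) \geq \delta \text{ for all } n > m\}$.
If $\nu(B) > 0$, then \eqref{eq:return} gives $y$ and $S^n y$ in $B$ with $|n| > m$ and $\Delta^{D_k}_y(0,n) < \delta$.
This contradicts $y \in B$ if $n > 0$, and by \eqref{eq:equivariance} it contradicts $S^n y \in B$ if $n < 0$.
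So \eqref{eq:Lottrigid} holds.

Conversely, assume \eqref{eq:Lottrigid}.
We first prove \eqref{eq:return} for $P = D_k$ by mass transport.
Write $\Delta = \Delta^{D_k}$, and let $B'$ be the set of $y \in B$ having at most $m$ times $n$ with $S^n y \in B$ and $\Delta_y(0,n) < \delta$.
For $z \in Y$ put
\[
J(z) = \{ n \in \Z : S^n z \in B',\ \Delta_z(0,n) < \delta/2 \}.
\]
If $n_0 \in J(z)$, then for every $n \in J(z)$ the difference $n-n_0$ is one of the times counted at $S^{n_0}z \in B'$.
So $|J(z)| \leq m$.
By \eqref{eq:equivariance} and the invariance of $\nu$,
\[
m \geq \int |J(z)| \,d\nu(z) = \int_{B'} \#\{ n : \Delta_y(0,n) < \delta/2 \} \,d\nu(y).
\]
The last integrand is infinite almost everywhere, so $\nu(B') = 0$.

Now let $P$ be arbitrary.
Almost all of $Y$ is covered by countably many sets $B$, each admitting a labeled partition $P'$, coarser than some $D_k$, such that $\mu_y\{P \neq P'\} < \delta$ for all $y \in B$.
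If $y$ and $S^n y$ lie in $B$, then $\Delta^P_y(0,n) \leq 2\delta + \Delta^{D_k}_y(0,n)$.
The case already proved makes this less than $3\delta$ for infinitely many $n$, for almost every $y \in B$.
\end{proof}

\subsection{Relationship between rigidity and slow entropy}

We return to a general $G$.

\begin{definition} \label{def:random}
A \textbf{random F\o lner sequence} is a sequence of measurable maps $y \mapsto F_n(y)$ into the finite subsets of $G$, each of constant cardinality $|F_n|$, such that $(F_n(y))$ is a F\o lner sequence for almost every $y$ and
\begin{equation} \label{eq:balance}
\int \frac{\#\{ s \in F_n(y) : S^s y \in B \}}{|F_n|} \,d\nu(y) = \nu(B) \qquad \text{for all $n$ and all measurable } B \subseteq Y.
\end{equation}
Slow entropy along such a sequence is defined by the same formulas as before.
\end{definition}

Condition \eqref{eq:balance} prevents $F_n(y)$ from hiding in an atypical part of the orbit.
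It is automatic for ordinary F\o lner sequences, and over a trivial base there are no others.

\begin{theorem} \label{thm:rigid}
For any extension $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is rigid.
\item For every rate function $U$, some random F\o lner sequence has $\h^{U,(F_n)}(\X \,|\, \pi) = 0$.
\item Some random F\o lner sequence has $\h^{L,(F_n)}(\X \,|\, \pi) = 0$.
\end{enumerate}
\end{theorem}

To obtain \eqref{eq:balance}, we need to select rigidity times in a measure-preserving way.

\begin{lemma} \label{lem:matching}
Let $\pi$ be rigid, let $Q$ be a partition, let $\delta > 0$, and let $E(y) \subseteq G$ be a measurable family of finite sets.
There is a measurable map $a : Y \to G$ such that $y \mapsto S^{a(y)}y$ preserves $\nu$, and such that $a(y) \notin E(y)$ and $\Delta^Q_y(e,a(y)) < \delta$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $a$ has been defined on a set $Y_0$, with the last two properties, so that $y \mapsto S^{a(y)}y$ is an involution of $Y_0$.
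If $\nu(Y_0) < 1$, choose $B \subseteq Y \setminus Y_0$ of positive measure on which $E(y)$ is a fixed set $E$.
By \eqref{eq:return} there are $g \notin E \cup E^{-1}$ and $B' \subseteq B$ of positive measure with $S^g B' \subseteq B$ and $\Delta^Q_y(e,g) < \delta$ on $B'$.
After shrinking $B'$, either $S^g$ is the identity on $B'$ or $S^g B' \cap B' = \emptyset$.
Set $a = g$ on $B'$, and in the second case set $a = g^{-1}$ on $S^g B'$.
By \eqref{eq:equivariance}, this extends $a$ to a set of larger measure.
Exhaustion defines $a$ almost everywhere.
The resulting involution is piecewise given by elements of $G$, so it preserves $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
$(1) \Rightarrow (2)$.
Take a F\o lner sequence $(K_n)$ and refining partitions $P_n$ that generate the $\sigma$-algebra of $X$.
Let $Q_n = P_n^{K_n}$, and choose $m = m(n)$ with $U(m|K_n|) \geq n|Q_n|$.
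Apply Lemma \ref{lem:matching} $m$ times, with $Q = Q_n$ and $\delta = 1/n$, to get maps $a_1,\dots,a_m$ for which the sets $K_n a_i(y)$ are disjoint.
Let $F_n(y)$ be their union.
It is at least as invariant as $K_n$.
Each map $y \mapsto S^{k a_i(y)}y$ preserves $\nu$, so \eqref{eq:balance} holds.

Given $P$ and $\eps$, choose a labeled partition $P'$, coarser than some $P_{n_0}$, with $\mu\{P \neq P'\} < \eps^3/4$.
For $n \geq n_0$ and $y = \pi x$, put
\[
\theta(x) = \frac{1}{|F_n|} \sum_{s \in F_n(y)} 1_{P(T^s x) \neq P'(T^s x)} + \frac1m \sum_{i=1}^m 1_{Q_n(T^{a_i(y)}x) \neq Q_n(x)}.
\]
By \eqref{eq:balance}, $\int \theta \,d\mu \leq \eps^3/4 + 1/n$.
The cell $Q_n(T^{a_i(y)}x)$ determines $P'(T^s x)$ for all $s \in K_n a_i(y)$.
Hence Lemma \ref{lem:upper} applies with $Q = Q_n$ for large $n$, and it gives $\cov(\mu,P,F_n,\eps \,|\, \pi) \leq |Q_n| \leq U(|F_n|)/n$.

$(2) \Rightarrow (3)$ is immediate.

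$(3) \Rightarrow (1)$.
We use the pigeonhole argument of \cite[Theorem 4.10]{Lott}, with \eqref{eq:balance} in place of the ergodic theorem.
Fix $P$, $\delta$ and $m$, and let $B$ be the set of $y$ with at most $m$ elements $g$ satisfying $\Delta^P_y(e,g) < \delta$.
We must show that $\nu(B) = 0$.

Let $N = \cov(\mu,P,F_n,\eps \,|\, \pi)$.
For $y$ outside a set of measure $\eps$, there are at most $N$ disjoint nonempty sets $E_i$ of $d_{P,F_n(y)}$-diameter at most $\eps$ that cover all but $\eps$ of $\mu_y$.
Pick $x_i \in E_i$, and define
\[
b(s) = 1 - \sum_i \mu_y \{ x \in E_i : P(T^s x) = P(T^s x_i) \}.
\]
The average of $b$ over $F_n(y)$ is at most $2\eps$, so $b(s) < \delta/2$ outside a proportion $4\eps/\delta$ of $F_n(y)$.
Sort the times with $b(s) < \delta/2$ into at most $|P|^N$ classes according to the word $(P(T^s x_i))_i$.
Two times in the same class satisfy $\Delta^P_y(s,t) \leq b(s) + b(t) < \delta$.
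By \eqref{eq:equivariance}, $S^s y \notin B$ whenever $s$ belongs to a class with more than $m$ elements.
Therefore \eqref{eq:balance} gives
\[
\nu(B) \leq \eps + \frac{4\eps}{\delta} + \frac{m|P|^N}{|F_n|}.
\]
Since $N = o(\log |F_n|)$, the last term tends to zero.
Now let $\eps \to 0$.
\end{proof}

\subsection{Failure of the converse for ordinary F\o lner sequences}

\begin{theorem} \label{thm:counter}
Let $G = \Z$ and $\log U(n) = o(n)$.
There is a rigid extension $\pi$, with $\X$ mixing, such that $\h^{U,(F_n)}(\X \,|\, \pi) = \infty$ for every ordinary F\o lner sequence.
\end{theorem}

\begin{proof}
We use a barely recurrent random walk in a random scenery.
Choose powers of two $1 = q_0 < q_1 < \cdots$ such that, for $k \geq 1$,
\begin{equation} \label{eq:qk}
(k+2)^2 (1 + |\log U(n)|) \leq n \qquad \text{for all } n > q_k.
\end{equation}
Write $\Lambda = \bigoplus_{\N} \Z/2\Z$ as an increasing union of subgroups $\Lambda_k$ of order $q_k$.
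A step of the walk is generated by choosing a level $\kappa \geq 1$ with $\Pr(\kappa > k) = 1/q_k$, and then a uniform element of $\Lambda_\kappa$.
Let $\Y$ be the two-sided shift on independent steps, and let $Z_n(y)$, $n \in \Z$, be the position of the walk, with $Z_0 = 0$.
Let $X = Y \times \{0,1\}^\Lambda$, with fair coin tosses in the second factor, and put $T^n(y,\sigma) = (S^n y, \sigma(\cdot + Z_n(y)))$.

Given that the largest level among the first $n \geq 1$ steps is $k$, the position $Z_n$ is uniform on $\Lambda_k$.
So $p_n = \Pr(Z_n = 0)$ decreases to zero and bounds $\Pr(Z_n = z)$ for every $z$.
The expected number of $n \geq 1$ at which the largest level equals $k$ is $q_k - q_{k-1}$.
Level $k$ thus contributes $1 - q_{k-1}/q_k \in [1/2,1]$ to $\sum_n p_n$.
It follows that the walk is recurrent, and that
\begin{equation} \label{eq:green}
\Gamma(n) := \sum_{j=0}^{n-1} p_j \leq 1 + k + \frac{n}{q_{k+1}} \leq k+2 \qquad \text{for } n \leq q_{k+1}.
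\end{equation}
By recurrence the cocycle equals the identity at infinitely many positive times, so $\pi$ is rigid.
The system $\X$ is mixing, because $\Y$ is mixing and two cylinder functions of the scenery, evaluated $n$ steps apart, depend on disjoint coordinates with probability tending to one.

Let $P$ be the partition according to $\sigma(0)$, and let $F \subseteq \Z$ be any set of size $n$.
Let $w_z(y)$ be the proportion of $s \in F$ with $Z_s(y) = z$.
On the fiber over $y$, the distance $d_{P,F}$ is $\sum_z w_z 1_{\sigma(z) \neq \sigma'(z)}$.
Monotonicity of $p_j$ gives
\[
\int \sum_z w_z^2 \,d\nu = n^{-2} \sum_{s,t \in F} p_{|s-t|} \leq 2\Gamma(n)/n.
\]
So $\sum_z w_z^2 \leq 4\Gamma(n)/n$ on a set of $y$ of measure at least $1/2$.
For such $y$, Hoeffding's inequality shows that every set of diameter at most $1/4$ has $\mu_y$-measure at most $\exp(-n/(32\Gamma(n)))$.
Hence
\[
\cov(\mu,P,F,1/4 \,|\, \pi) \geq \tfrac34 \exp\Big( \frac{n}{32\,\Gamma(n)} \Big).
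\]
By \eqref{eq:qk} and \eqref{eq:green}, the right side divided by $U(n)$ tends to infinity.
\end{proof}

\begin{remark}
For $f = (-1)^{\sigma(0)}$ we have $\E[f \cdot f \circ T^n \,|\, \Y] = 1_{Z_n = 0} \to 0$ in $L^2$.
So this extension is not rigid in the sense of Schnurr \cite[Definition 4]{Schnurr}, who requires one sequence of times for all fibers.
The two definitions of rigidity are therefore inequivalent, which answers another question in \cite{Lott}.
\end{remark}

\section{The logarithmic threshold} \label{sec:threshold}

In this section $G = \Z^d$, and the base is trivial until Section \ref{sec:consequences}.

\subsection{Non-rigid systems have superlogarithmic growth}

In the proof of Theorem \ref{thm:rigid}, a cover by $N$ sets sorted the times into $|P|^N$ classes.
In an ergodic system we can choose the centers of a cover along orbit segments.
Zero entropy then reduces the number of classes to $e^{o(N)}$.

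\begin{theorem} \label{thm:lower}
Let $\X$ be an ergodic $\Z^d$-system and suppose that $\liminf_{g \to \infty} \Delta^P(0,g) > 0$.
Then there is $\eps > 0$ such that $\cov(\mu,P,F_n,\eps)/\log |F_n| \to \infty$ along every F\o lner sequence.
\end{theorem}

\begin{proof}
Suppose first that $P$ has positive entropy.
Then some $\eps$ gives $\liminf |F_n|^{-1} \log \cov(\mu,P,F_n,\eps) > 0$ along every F\o lner sequence.
Otherwise we could select a F\o lner sequence with $\log \cov(\mu,P,F_k,1/k) \leq |F_k|/k$, contrary to Theorem \ref{thm:quoted}(2).
So assume that $P$ has zero entropy.

If $\Delta^P(0,g) = 0$, then the same holds for all multiples of $g$.
The hypothesis therefore gives $\delta := \inf_{g \neq 0} \Delta^P(0,g) > 0$.
Put $\eps = \delta/30$ and fix $\gamma > 0$.
By the Shannon--McMillan theorem, there are a cube $K \subseteq \Z^d$ with $e^{\gamma|K|} \geq 2$, and a union $\mathcal{G}$ of at most $e^{\gamma|K|}$ cells of $P^{K-K}$, such that $\mu(\mathcal{G}) \geq 1-\eps$.

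Let $F = F_n$ with $n$ large, and let $N = \cov(\mu,P,F,\eps)$.
Let $E$ be the union of the $N$ sets in an optimal cover.
Call $x$ \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item $d_{P,F}(T^i x,T^j x) > \eps$ for all distinct $i,j \in K$;
\item $T^j x \in E$ for at least half of the $j \in K$;
\item $T^s x \in \mathcal{G}$ for at least $(1-2\eps)|F|$ of the $s \in F$.
\end{enumerate}
By the mean ergodic theorem, (a) and (c) hold with probability tending to one.
By Markov's inequality, (b) holds with probability at least $1-2\eps$.
So the good points have measure at least $1-3\eps$.

Consider sets $R$ of good points for which the points $T^j x$, with $x \in R$ and $j \in K$, are pairwise more than $\eps$ apart.
At least half of these points lie in $E$, in different sets of the cover.
Hence $|R| \leq 2N/|K|$.
Take $R$ maximal.
For every good $z$ there are $x \in R$ and $i,j \in K$ with $d_{P,F}(T^i z,T^j x) \leq \eps$.
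Since $F$ is almost invariant under $K$, we can choose $x(z) \in R$ and $j(z) \in K-K$ measurably so that
\[
d_{P,F}\big(z, T^{j(z)} x(z)\big) \leq 2\eps.
\]

For $s \in F$, let $B_s$ consist of the points that are not good, together with the good points $z$ for which $T^s x(z) \notin \mathcal{G}$ or $P(T^s z) \neq P(T^{s+j(z)} x(z))$.
The average of $\mu(B_s)$ over $F$ is at most $3\eps + 2\eps + 2\eps$.
So the set $F' = \{s \in F : \mu(B_s) \leq 14\eps\}$ has at least $|F|/2$ elements.

Assign to $s$ the word, indexed by $x \in R$, whose entry is the $P^{K-K}$-cell of $T^s x$ if $T^s x \in \mathcal{G}$, and a blank otherwise.
The number of possible words is at most
\[
\big( e^{\gamma|K|} + 1 \big)^{2N/|K|} \leq e^{4\gamma N}.
\]
If $s,t \in F'$ have the same word, then $P(T^s z) = P(T^t z)$ for all $z \notin B_s \cup B_t$.
This gives $\Delta^P(s,t) \leq 28\eps < \delta$, so $s = t$.
We conclude that $|F|/2 \leq e^{4\gamma N}$.
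Thus $\liminf N/\log|F_n| \geq 1/(4\gamma)$, and $\gamma$ was arbitrary.
\end{proof}

\subsection{Mixing systems of almost logarithmic growth}

\begin{theorem} \label{thm:mixing}
Let $U(n)/\log n \to \infty$ and $F_n = \{0,\dots,n-1\}^d$.
There is a nontrivial mixing $\Z^d$-system with $\h^{U,(F_n)}(\X) = 0$.
\end{theorem}

We build an $\R^d$-action that looks, at scale $n$, like a mixture of slightly more than $\log n$ periodic orbits.
Their speeds are perturbed independently at random.
With this many orbits, Hoeffding's inequality controls the correlations at polynomially many times at once.
To obtain ergodicity we occasionally splice orbits together.
A splice raises the complexity of an orbit by an amount that does not depend on the scale at which it is made, so it can be postponed until that cost is negligible.

The use of randomness and of the ergodic theorem to produce mixing goes back to Ornstein's rank one construction \cite{Orn}.
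A similar logarithmic threshold is classical for thin sets that support measures whose Fourier coefficients tend to zero \cite{IM,KS}.

\subsubsection*{Patterns}

Give $\R^d$ the supremum norm $|\cdot|$.
Let $\Omega$ be the compact space of $1$-Lipschitz functions $\R^d \to [0,1]$, with the topology of locally uniform convergence and the action $T^t v = v(\cdot + t)$.
Put
\[
\|v-v'\|_n = \sup_{|s| \leq n} |v(s)-v'(s)|, \qquad \bar d_n(v,v') = n^{-d} \int_{[0,n]^d} |v(s)-v'(s)| \,ds.
\]
For probability measures on $\Omega$, let $W_n(\lambda,\lambda')$ be the supremum of $|\int f \,d\lambda - \int f \,d\lambda'|$ over all $f$ that are $1$-Lipschitz for $\|\cdot\|_n$.
Then $W_n \leq 1$, $W_n$ is nondecreasing in $n$, and weak convergence is equivalent to convergence in every $W_n$.

A \textbf{pattern} is an element $w \in \Omega$ that is periodic under a specified lattice.
Its \textbf{size} is the diameter of a specified fundamental parallelepiped, and $\mu_w$ denotes the invariant probability measure on its orbit.
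If a function bounded by $1$ is periodic under this lattice, then its average over any cube of side $\ell$ differs from its mean by $O_d(\text{size}/\ell)$.

Put $\rho_w(t) = \int |v(t)-v(0)| \,d\mu_w(v)$.
Let $M(w,\eta) < \infty$ be the least number of measurable sets covering $\R^d$ such that $\rho_w(t-t') \leq \eta$ whenever $t$ and $t'$ lie in the same set.

\begin{lemma} \label{lem:quantize}
For every $n$, there is a set $\mathcal{C} \subseteq \Omega$ of at most $M(w,\eta)$ points with $\int \bar d_n(v,\mathcal{C}) \,d\mu_w(v) \leq \eta$.
\end{lemma}

\begin{proof}
Choose a measurable map $t \mapsto \bar t$, taking at most $M(w,\eta)$ values, with $\rho_w(t - \bar t) \leq \eta$.
Let $t$ and $a$ be independent and uniform in a fundamental domain.
For fixed $t$, the mean of $\bar d_n(T^{t+a}w, T^{\bar t+a}w)$ over $a$ is $\rho_w(t - \bar t)$.
So for some $a$ the mean over $t$ is at most $\eta$.
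For this $a$, the point $T^{t+a}w$ has law $\mu_w$, and we let $\mathcal{C}$ consist of the points $T^{\bar t+a}w$.
\end{proof}

We use two operations on patterns.
The first is \textbf{distortion}.
For a matrix $A$ with $\|A\| \leq 1$ and $\|A-I\| \leq \delta < 1$, put $D_A v(s) = v(As)$.
If $w$ is a pattern, then so is $D_A w$.
Its size is at most $(1-\delta)^{-1}$ times that of $w$, and
\begin{equation} \label{eq:distort}
\mu_{D_A w} = (D_A)_* \mu_w, \quad M(D_A w,\eta) = M(w,\eta), \quad \|D_A v - v\|_n \leq n\delta, \quad T^t D_A = D_A T^{At}.
\end{equation}

The second is \textbf{splicing}.
Given patterns $w_1,\dots,w_g$ and $\ell > 0$, tile $\R^d$ by the cubes $Q_z = \ell(z + [0,1]^d)$, $z \in \Z^d$.
Their splice is the pattern defined by
\[
w(s) = \min\{ w_i(s - \ell z),\ \dist(s,\partial Q_z) \} \qquad \text{for } s \in Q_z,\ z_1 \equiv i \pmod g.
\]

\begin{lemma} \label{lem:splice}
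As $\ell \to \infty$, $\mu_w$ converges weakly to $g^{-1} \sum_i \mu_{w_i}$.
For each integer $k \geq 1$ and all large $\ell$,
\[
M\big(w, (d+2)/k\big) \leq g k^d \prod_{i=1}^g M(w_i,1/k).
\]
\end{lemma}

\begin{proof}
At distance at least $1$ from $\partial Q_z$, the pattern $w$ agrees with a translate of $w_i$.
This gives the weak convergence.

Cut the fundamental box $[0,g\ell) \times [0,\ell)^{d-1}$ into $gk^d$ cubes of side $\ell/k$, and refine this partition by optimal covers for all the $w_i$.
If $\tau$ is the difference of two points in one piece, then $|\tau| \leq \ell/k$ and $\rho_{w_i}(\tau) \leq 1/k$ for each $i$.
For all but a proportion $d/k + O(1/\ell)$ of the points $s \in Q_z$, both $s$ and $s+\tau$ lie in $Q_z$ at distance at least $1$ from its boundary.
Averaging $|w(s+\tau) - w(s)|$ gives $\rho_w(\tau) \leq 1/k + d/k + O(1/\ell)$, uniformly in $\tau$.
Extend the pieces periodically to cover $\R^d$.
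\end{proof}

\subsubsection*{The construction}

Put
\[
\delta_r = 2^{-2^r}, \qquad t_r = \delta_r^{-3/2},
\]
so that $\delta_{r+1} = \delta_r^2$.
Choose nondecreasing powers of two $b_r \to \infty$ so slowly that, for all large $r$,
\begin{equation} \label{eq:br}
b_r^3 \log n \leq U(n^d) \qquad \text{whenever } n > 1/\delta_{r-1}.
\end{equation}
Let $N_r = 2^r b_r$.
Fix real functions $f_1,f_2,\dots$ with dense span in $C(\Omega)$, such that $|f_j| \leq 1$ and $f_j$ is $1$-Lipschitz for $\|\cdot\|_j$.
For an invariant measure $\lambda$, put
\[
C_j(\lambda,t) = \int f_j \cdot f_j \circ T^t \,d\lambda.
\]
This is a $1$-Lipschitz function of $t$, and its integrand is $2$-Lipschitz for $\|\cdot\|_{j+|t|}$.

We construct patterns $w_{r,i}$ for $r \geq 2$ and $i \in \Z/N_r\Z$, together with splicing times $r_1 < r_2 < \cdots$.
Write $\mu_r$ for the average of the measures $\mu_{w_{r,i}}$.
Start at $r_0 = 2$, with every pattern equal to $s \mapsto \dist(s_1,2\Z)$.

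Once stage $r_{k-1}$ has been built, define
\[
g_k = N_{r_{k-1}}, \qquad M_k = g_k k^d \prod_i M(w_{r_{k-1},i},1/k), \qquad R_k = k \big( 1 + \max_i \operatorname{size}(w_{r_{k-1},i}) \big).
\]
Then choose $r_k > r_{k-1}$ so large that
\begin{equation} \label{eq:rk}
b_{r_k} \geq M_k, \qquad R_k \delta_{r_k} \leq 1/k.
\end{equation}
We pass from stage $r-1$ to stage $r$ in two steps.

\textbf{Step 1: splice.}
If $r$ is not a splicing time, put $w'_{r-1,i} = w_{r-1,i}$.
If $r = r_k$, let $w'_{r-1,i}$ be the splice of $w_{r-1,i+1},\dots,w_{r-1,i+g_k}$.
By Step 2 below, $w_{r-1,i}$ is an iterated distortion of $w_{r_{k-1},\, i \bmod g_k}$.
So each splice contains exactly one descendant of each pattern of stage $r_{k-1}$.
By Lemma \ref{lem:splice} and \eqref{eq:distort}, we can take $\ell$ so large that, for all $i$,
\begin{equation} \label{eq:splicechoice}
M\big(w'_{r-1,i}, (d+2)/k\big) \leq M_k,
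\qquad
W_{\delta_r^{-2}} \Big( \mu_{w'_{r-1,i}},\ \frac{1}{g_k} \sum_{h=1}^{g_k} \mu_{w_{r-1,i+h}} \Big) \leq \delta_r.
\end{equation}
Since $W_n \leq 1$, the second bound also gives distance at most $n\delta_r$ in $W_n$ for every $n \geq 1$.
Let $\mu'_{r-1}$ be the average of the measures $\mu_{w'_{r-1,i}}$.
Every old pattern is used equally often, so $\mu'_{r-1}$ and $\mu_{r-1}$ satisfy the same bounds.

\textbf{Step 2: distort.}
Consider the random matrix
\[
A^{(r)} = (1-\delta_r/2) I + (\delta_r/2) B,
\]
where the entries of $B$ are independent and uniform in $[-1/d,1/d]$.
It satisfies $\|A^{(r)}\| \leq 1$ and $\|A^{(r)} - I\| \leq \delta_r$.
Take independent copies $A_i$, $i \in \Z/N_r\Z$, and put
\[
w_{r,i} = D_{A_i} w'_{r-1,\, i \bmod N_{r-1}}.
\]
We fix an outcome for which
\begin{equation} \label{eq:concentration}
\big| C_j(\mu_r,t) - \E\, C_j(\mu'_{r-1}, A^{(r)}t) \big| \leq 4\sqrt{d/b_r} + 2(r+1)\delta_r
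\qquad (j \leq r,\ |t| \leq t_{r+1}).
\end{equation}

To see that one exists, note that by \eqref{eq:distort}, $C_j(\mu_r,t)$ is within $2j\delta_r$ of
\[
N_r^{-1} \sum_{i \in \Z/N_r\Z} C_j\big(\mu_{w'_{r-1,\, i \bmod N_{r-1}}}, A_i t\big).
\]
This is an average of $N_r$ independent variables in $[-1,1]$, and its mean is the expectation in \eqref{eq:concentration}.
By Hoeffding's inequality, it deviates from its mean by more than $4\sqrt{d/b_r}$ with probability at most $2\exp(-8d \cdot 2^r)$.
There are at most $r(3\delta_r^{-4})^d$ pairs $(j,t)$ with $j \leq r$, $t \in \delta_r\Z^d$ and $|t| \leq t_{r+1} = \delta_r^{-3}$.
The union bound over these pairs is less than $1$.
The average and its mean are both $1$-Lipschitz in $t$, so passing from the grid to all $t$ costs at most $2\delta_r$.

This completes the construction.
The two steps give $W_n(\mu_r,\mu_{r-1}) \leq 2n\delta_r$ for $n \geq 1$.
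Hence $\mu_r$ and $\mu_r'$ converge weakly to an invariant measure $\mu$, with
\begin{equation} \label{eq:limit}
W_n(\mu,\mu_r) \leq 4n\delta_{r+1}.
\end{equation}
Under $\mu_2$ the value $v(0)$ is uniform on $[0,1]$, and $W_1(\mu,\mu_2) \leq 1/64$.
So $v(0)$ is not $\mu$-almost surely constant, and the system is nontrivial.

\subsubsection*{Ergodicity and mixing}

In the next two proofs, fix $f = f_j$ and put $c = \int f \,d\mu$.
For an invariant measure $\lambda$, let
\[
V(\lambda,R) = \int \Big| R^{-d} \int_{[0,R]^d} f \circ T^s \,ds - c \Big| \,d\lambda.
\]

\begin{lemma} \label{lem:ergodic}
The $\R^d$-action on $(\Omega,\mu)$ is ergodic.
\end{lemma}

\begin{proof}
Let $r = r_{k+1}-1$, and let $w$ be a pattern of stage $r$.
It is an iterated distortion of a splice made at time $r_k$, and that splice contains one descendant of each pattern of stage $r_{k-1}$.
Adding the errors in \eqref{eq:distort}, \eqref{eq:splicechoice} and \eqref{eq:limit} gives
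\[
W_j(\mu_w,\mu) \leq 9j\delta_{r_{k-1}+1}.
\]
Also, $w$ has size at most $2R_{k+1}/(k+1)$, because $\prod_{r \geq 2}(1-\delta_r) \geq 1/2$.
So along the orbit of $w$, every average of $f$ over a cube of side $R_{k+1}$ is within $O_d(1/k) + 9j\delta_{r_{k-1}+1}$ of $c$.
Thus $V(\mu_r,R_{k+1}) \to 0$ as $k \to \infty$.

By \eqref{eq:limit}, replacing $\mu_r$ with $\mu$ changes this quantity by at most $4(j+R_{k+1})\delta_{r_{k+1}}$, which tends to zero by \eqref{eq:rk}.
The mean ergodic theorem now shows that the projection of each $f_j$ onto the invariant functions is constant.
\end{proof}

\begin{lemma} \label{lem:mixing}
The $\R^d$-action on $(\Omega,\mu)$ is mixing.
\end{lemma}

\begin{proof}
Dividing a large cube into smaller ones gives $V(\lambda,R') \leq V(\lambda,R) + O_d(R/R')$ for $R' \geq R$.
For fixed $R$ we have $V(\mu'_{r-1},R) \to V(\mu,R)$, and by Lemma \ref{lem:ergodic} the limit is small when $R$ is large.
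Therefore
\begin{equation} \label{eq:V}
V(\mu'_{r-1},R') \to 0 \qquad \text{as } r \to \infty \text{ and } R' \to \infty \text{ jointly}.
\end{equation}
All the estimates below are uniform in the stated range of $t$, as $r \to \infty$.

Suppose that $t_r/2 \leq |t| \leq t_{r+1}$.
Condition on all columns of $A^{(r)}$ except one that corresponds to a largest coordinate of $t$.
Then $A^{(r)}t$ is uniform in a cube of side
\[
R' = \delta_r |t|/d \geq \delta_r^{-1/2}/(2d).
\]
The average of $C_j(\mu'_{r-1},\cdot)$ over such a cube is within $V(\mu'_{r-1},R')$ of $c \int f \,d\mu'_{r-1}$.
By \eqref{eq:concentration} and \eqref{eq:V},
\begin{equation} \label{eq:stage}
C_j(\mu_r,t) = c^2 + o(1) \qquad (t_r/2 \leq |t| \leq t_{r+1}).
\end{equation}

Now suppose that $t_r \leq |t| \leq t_{r+1}$.
Then $A^{(r+1)}t$ always lies in the range of \eqref{eq:stage}.
In that range, \eqref{eq:splicechoice} shows that replacing $\mu_r$ with $\mu'_r$ changes $C_j$ by at most $2\delta_{r+1}$, since $j + t_{r+1} \leq \delta_{r+1}^{-2}$ for large $r$.
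So \eqref{eq:concentration} at stage $r+1$ gives $C_j(\mu_{r+1},t) = c^2 + o(1)$.
Finally, \eqref{eq:limit} gives
\[
|C_j(\mu,t) - C_j(\mu_{r+1},t)| \leq 8(j+t_{r+1})\delta_{r+2} = o(1).
\]
The ranges $t_r \leq |t| \leq t_{r+1}$ cover all large $t$, so $\langle (f-c) \circ T^t, f-c \rangle \to 0$ as $t \to \infty$.
This implies that $(f-c) \circ T^t \to 0$ weakly, as one sees by testing against the translates of $f-c$ and their orthogonal complement.
The $f_j$ have dense span, so the action is mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $\X$ be the restriction of the action on $(\Omega,\mu)$ to $\Z^d$.
It is nontrivial and mixing, so only the covering numbers remain.

Given a large $n$, define $r$ and $k$ by $1/\delta_{r-1} < n \leq 1/\delta_r$ and $r_k \leq r < r_{k+1}$.
By \eqref{eq:distort}, \eqref{eq:rk} and \eqref{eq:splicechoice}, every pattern $w$ of stage $r$ has $M(w,(d+2)/k) \leq b_r$.
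Let $\mathcal{C}_n$ be the union of the sets given by Lemma \ref{lem:quantize} for these $N_r$ patterns.
Since $2^{r-1} < \log_2 n$, condition \eqref{eq:br} gives
\[
|\mathcal{C}_n| \leq 2^r b_r^2 \leq 2b_r^2 \log_2 n = o(U(n^d)).
\]
The function $\bar d_n(\cdot,\mathcal{C}_n)$ is $1$-Lipschitz for $\|\cdot\|_n$, so \eqref{eq:limit} gives
\[
\int \bar d_n(v,\mathcal{C}_n) \,d\mu(v) \leq \frac{d+2}{k} + 4\delta_r \to 0.
\]

Fix a partition $P$ and $\eps > 0$, and put $\eta = \eps^3/5$.
Choose continuous functions $\varphi_i$ such that $\psi = \sum_i |1_{P_i} - \varphi_i|$ has integral less than $\eta$.
By compactness of $\Omega$, there are constants $C$ and $m$ such that
\[
\sum_i |\varphi_i(v) - \varphi_i(v')| \leq \eta + C \int_{|s| \leq m} |v(s)-v'(s)| \,ds \qquad \text{for all } v,v'.
\]
Averaging over $F_n$ gives a constant $C'$, independent of $n$, with
\[
d_{P,F_n}(v,v') \leq \psi_{F_n}(v) + \psi_{F_n}(v') + \eta + C'\big( \bar d_n(v,v') + 1/n \big).
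\]
Let $Q$ partition $\Omega$ according to a nearest point of $\mathcal{C}_n$, and put
\[
\theta = \psi_{F_n} + \eta + C'\big(\bar d_n(\cdot,\mathcal{C}_n) + 1/n\big).
\]
Then $\int \theta \,d\mu \leq 2\eta + o(1)$.
For large $n$, Lemma \ref{lem:upper} gives $\cov(\mu,P,F_n,\eps) \leq |\mathcal{C}_n| = o(U(|F_n|))$.
\end{proof}

\subsection{Consequences and the relative threshold} \label{sec:consequences}

The following sharpens \cite[Theorem 4.13 and Corollary 4.16]{Lott}.
Recall that a system is mildly mixing if it has no nontrivial rigid factor.

\begin{corollary} \label{cor:threshold}
Consider ergodic $\Z^d$-systems.
\begin{enumerate}
\item $\X$ is rigid if and only if, along some F\o lner sequence, $\cov(\mu,P,F_n,\eps) = O_{P,\eps}(\log|F_n|)$ for all $P$ and $\eps$.
\item $\X$ is mildly mixing if and only if $\h^{L,(F_n)}(\X,P) = \infty$ for every nontrivial $P$ and every F\o lner sequence.
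\item The condition ``$\h^{U,(F_n)}(\X) = 0$ for some F\o lner sequence'' characterizes rigidity if and only if $U(n) = O(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-rigid system has a partition satisfying the hypothesis of Theorem \ref{thm:lower}.
In a mildly mixing system every nontrivial partition satisfies it, since otherwise the partition would generate a rigid factor.
Together with Theorem \ref{thm:rigid} over a trivial base, this proves (1), (2) and the ``if'' part of (3).

If $U(n)$ is not $O(\log n)$, then by monotonicity there are $n_1 < n_2 < \cdots$ with $U(n_k^d) \geq k \log n_k^d$.
Apply Theorem \ref{thm:mixing} to a rate function equal to $k \log N$ for $n_k^d \leq N < n_{k+1}^d$.
The resulting mixing system has zero slow entropy at rate $U$ along the cubes of side $n_k$.
\end{proof}

Finally, we show that Corollary \ref{cor:threshold}(1) does not relativize.
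Thus in condition (3) of Theorem \ref{thm:rigid}, ``zero'' cannot be replaced by ``finite'', even for ergodic $\X$.

\begin{proposition} \label{prop:relative}
There is a non-rigid extension $\pi$ of ergodic $\Z$-systems with $\h^{L,(F_n)}(\X \,|\, \pi) < \infty$ for $F_n = \{0,\dots,n-1\}$.
\end{proposition}

\begin{proof}
Let $\Y$ be the odometer on the $2$-adic integers $\Z_2$.
Write $y_j$ for the digits of $y$, and put $y_{<j} = \sum_{i<j} 2^i y_i$.
Let $q_j$ be the least power of $3$ that is at least $12(j+1)$.
We will choose functions $\varphi_j : \Z_3 \to \Z/2\Z$ on the $3$-adic integers, with $\varphi_j(z)$ depending only on $z \bmod q_j$.
Put
\[
\Psi_j(y,z) = y_j \varphi_j(z - y_{<j}), \qquad \psi_s(y,z) = \sum_{j \geq 0} \big( \Psi_j(y+s,z+s) - \Psi_j(y,z) \big).
\]
Suppose that $y \notin \Z$ and $s \neq 0$, and let $J$ be the highest place where the digits of $y$ and $y+s$ differ.
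For $j > J$ we have $(y+s)_{<j} = y_{<j} + s$, so these terms vanish.
Thus $\psi_s$ is a well-defined cocycle.
Let $X = \Z_2 \times \Z_3 \times \Z/2\Z$, with Haar measure and
\[
T^s(y,z,b) = (y+s,\ z+s,\ b + \psi_s(y,z)).
\]

The function $z \mapsto \psi_s(y,z)$ has the form $\varphi_J(z+c) + \chi(z)$, where $\chi$ is a sum of translates of $\varphi_0,\dots,\varphi_{J-1}$.
The pair $(c,\chi)$ is determined by the first $J+1$ digits of $y$ and of $y+s$, so it takes at most $4^{J+1}$ values.
If $\varphi_J$ is uniformly random, then Hoeffding's inequality shows that $\varphi_J(\cdot+c) + \chi$ equals $1$ on less than a quarter of $\Z_3$ with probability at most $e^{-q_J/8} < 4^{-(J+1)}$.
We can therefore choose the $\varphi_J$ successively so that this never happens.
The partition $P$ according to $b$ then has $\Delta^P_y(0,s) \geq 1/4$ for all $s \neq 0$ and almost every $y$.
So $\pi$ is not rigid.

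The rotation on $\Z_2 \times \Z_3$ is ergodic.
If $\X$ were not, then $\psi$ would be a coboundary, and $\X$ would be isomorphic over $\Y$ to the rotation by $(1,1,0)$.
That extension is rigid, as one sees from the times $6^k$.
Hence $\X$ is ergodic.

Let $P_k$ be the partition according to $(z \bmod 3^k, b)$, and put $J = \lceil \log_2(n/\eps) \rceil$.
Outside a set of $y$ of measure at most $\eps$, adding any $s \in F_n$ changes no digit in a place $j \geq J$.
On the fiber over such a $y$, the $P_k^{F_n}$-cell of a point depends only on $b$ and on $z$ modulo $\max(3^k,q_J)$.
So for large $n$,
\[
\cov(\mu,P_k,F_n,\eps \,|\, \pi) \leq 2q_J \leq 72(J+1).
\]
Theorem \ref{thm:quoted}(1) now gives $\h^{L,(F_n)}(\X \,|\, \pi) \leq 72/\log 2$.
\end{proof}

\end{document}
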